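\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pt}{\mathbb{P}^{(1)}}
\newcommand{\Et}{\mathbb{E}^{(1)}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eq}{\mathbf{e}_q}
\newcommand{\oxi}{\overline{\xi}}
\newcommand{\uxi}{\underline{\xi}}

\title{Speed of extinction for continuous state branching processes in strongly and intermediate subcritical L\'evy environments: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorems of Cardona-Tob\'on and Pardo on the survival probability of a continuous state branching process in a strongly or intermediate subcritical L\'evy environment. After time reversal, the problem concerns the mean of one decreasing process. The strongly subcritical case then follows by dominated convergence. In the intermediate case, we restart this process at a first passage time and apply Karamata's Tauberian theorem. Only Grey's condition is required of the branching mechanism. We also determine when the limiting constants are positive and, as an application, recover the $Q$-process.
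\end{abstract}

\section{Introduction and main results}

A continuous state branching process in a L\'evy environment (CBLE for short) describes a large population whose growth rate is perturbed by an independent L\'evy process. These processes were constructed by He et al.\ \cite{HLX} and by Palau and Pardo \cite{PP}. When the environment drifts to $-\infty$, the speed of extinction falls into one of three regimes, called strongly, intermediate and weakly subcritical. In discrete time this trichotomy goes back to Afanasyev \cite{Af} and Dekking \cite{De}.

For stable and Gaussian branching mechanisms, the survival probability is expressed through an exponential functional of the environment. Its decay was found by B\"oinghoff and Hutzenthaler \cite{BH}, Bansaye et al.\ \cite{BPS13}, Li and Xu \cite{LX} and Palau et al.\ \cite{PPS}; see Li et al.\ \cite{LZZ} for recent work in a Brownian environment. For more general mechanisms, Bansaye et al.\ \cite{BPS} treated the critical case, and Cardona-Tob\'on and Pardo treated the subcritical regimes in \cite{CP,CPw}.

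This paper concerns the strongly and intermediate regimes, which are the subject of \cite{CP}. The intermediate regime is the harder one. Its proof in \cite{CP} adapts the discrete method of \cite{ABKV,GKV} and has two parts. The first is a three-step limit theorem for the environment conditioned on its extremum up to time $t$. The second discards the remaining environments, by comparison with a stable mechanism and an estimate on exponential functionals from \cite{LX}.

We need neither part. We show that $\PP_z(Z_t>0)\sim\EE_z[Z_t]\,m(t)$, where $m(t)$ is the mean of a decreasing process $V$ under an Esscher transform. This settles the strongly subcritical regime. In the intermediate regime, monotonicity allows us to replace $t$ by an exponential time. The environments that stay below a level $a$ are then handled by monotone convergence. The other environments need no separate estimate. Restarting $V$ when the level is crossed shows that they contribute at most $e^{-a}$ times the very quantity we are computing, up to a negligible term.

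\subsection{Preliminaries}

Let $\varrho\ge0$, let $\mu$ be a measure on $(0,\infty)$ with $\int(x\wedge x^2)\mu(\ud x)<\infty$, and put
\[
\psi_0(\lambda)=\varrho^2\lambda^2+\int_{(0,\infty)}(e^{-\lambda x}-1+\lambda x)\,\mu(\ud x).
\]
Let $(Z,\PP_z)$ be the CBLE started from $z$, with mechanism $\psi_0$ and associated L\'evy process $\xi$. As in \cite{CP}, the linear part of the branching mechanism is included in the drift of $\xi$. We write $\oxi$ and $\uxi$ for the running supremum and infimum of $\xi$.

By \cite[Section 3]{HLX}, $Z$ is a Markov process absorbed at $0$, and
\begin{equation}\label{quenched}
\EE_z[Z_t\mid\xi]=ze^{\xi_t},\qquad \EE_z[e^{-\lambda Z_t}\mid\xi]=e^{-zh_{0,t}(\lambda)},
\end{equation}
where $s\mapsto h_{s,t}(\lambda)$ is the unique positive solution of
\begin{equation}\label{backward}
h_{s,t}(\lambda)=e^{\xi_t-\xi_s}\lambda-\int_s^te^{\xi_r-\xi_s}\psi_0(h_{r,t}(\lambda))\,\ud r,\qquad s\le t.
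\end{equation}
The following two assumptions are in force throughout.

\begin{assumption}[Grey's condition]\label{grey}
$\int_1^\infty\ud\lambda/\psi_0(\lambda)<\infty$.
\end{assumption}

\begin{assumption}\label{mom}
The exponent $\Phi(\theta)=\log\EE[e^{\theta\xi_1}]$ is finite at $\theta=1$.
\end{assumption}

Under Assumption \ref{grey}, \cite[Corollary 4.4]{HLX} states that extinction is certain if $\liminf_{t\to\infty}\xi_t=-\infty$ a.s. Equivalently, $h_{0,t}(\infty)\to0$ a.s.\ in that case.

Let $\Pt$ be the Esscher transform, with density $e^{\xi_t-\Phi(1)t}$ on the $\sigma$-field $\mathcal F^{(e)}_t$ of the environment up to time $t$. Under $\Pt$, $\xi$ is a L\'evy process with mean $\Phi'(1)$ and variance $\Phi''(1)$ (left derivatives, possibly $+\infty$), and
\begin{equation}\label{negmom}
\Et[e^{-\xi_1}]=e^{-\Phi(1)}<\infty.
\end{equation}
The regime is \emph{strongly subcritical} if $\Phi'(1)<0$ and \emph{intermediate subcritical} if $\Phi'(1)=0$. In the latter regime we keep the convention of \cite{CP} that $\xi$ is not a compound Poisson process (nor identically zero). It then oscillates under $\Pt$.

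In the intermediate regime, let $H$ be the ascending ladder height process of $\xi$ and let $U(y)=\int_0^\infty\Pt(H_u\le y)\,\ud u$ be its renewal function. For $a>0$, the process $U(a-\xi_t)\mathbf 1_{\{\oxi_t\le a\}}$ is a $\Pt$-martingale \cite[Lemma 1]{CD}. The law of $\xi$ \emph{conditioned to stay below $a$} is defined by
\begin{equation}\label{cond}
U(a)\,\EE^\downarrow_a[F]=\Et\big[F\,U(a-\xi_t);\ \oxi_t\le a\big],\qquad F\ge0\ \text{ $\mathcal F^{(e)}_t$-measurable}.
\end{equation}
Since $U$ is continuous on $(0,\infty)$, a strict inequality gives the same law.

The constants in \cite{CP} involve an environment $\Xi$ indexed by negative times. For $s\le0$, let $h^\Xi_{s,0}(\lambda)$ solve \eqref{backward} with $t=0$ and with $\Xi$ in place of $\xi$. It depends only on the path $(\Xi_0-\Xi_{-s})_{s\ge0}$, and the values of this path at jump times play no role below. Under $\mathbf P^{(1)}$ this path has law $\Pt$. Under $\mathbf P^{(1),\uparrow}_a$ it has law $\PP^\downarrow_a$; that is, $(\Xi_{-s})_{s\ge0}$ starts from $a$ and is conditioned to stay positive.

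\subsection{Main results}

We begin with the strongly subcritical regime, where the survival probability is of the order of $\EE_z[Z_t]=ze^{\Phi(1)t}$.

\begin{theorem}[Strongly subcritical regime]\label{strong}
If $\Phi'(1)<0$, then for all $z>0$,
\[
\lim_{t\to\infty}e^{-\Phi(1)t}\,\PP_z(Z_t>0)=z\mathfrak B_1,
\]
where
\[
\mathfrak B_1=\int_0^\infty\mathbf E^{(1)}\left[\exp\left\{-\int_{-\infty}^0\psi_0'\big(h^\Xi_{s,0}(\lambda)\big)\ud s\right\}\right]\ud\lambda<\infty.
\]
Moreover, $\mathfrak B_1>0$ if and only if $\int_1^\infty x\log x\,\mu(\ud x)<\infty$.
\end{theorem}

In the intermediate regime, a factor $t^{-1/2}$ appears.

\begin{theorem}[Intermediate subcritical regime]\label{inter}
If $\Phi'(1)=0$ and $\Phi''(1)<\infty$, then for all $z>0$,
\[
\lim_{t\to\infty}t^{1/2}e^{-\Phi(1)t}\,\PP_z(Z_t>0)=z\,\Et[H_1]\sqrt{\frac{2}{\pi\Phi''(1)}}\;\mathfrak B_2,
\]
where the limit
\[
\mathfrak B_2=\lim_{a\to\infty}U(a)\,\mathbf E^{(1),\uparrow}_a\left[\int_0^\infty\exp\left\{-\int_{-\infty}^0\psi_0'\big(h^\Xi_{s,0}(\lambda)\big)\ud s\right\}\ud\lambda\right]
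\]
exists and is finite. Moreover, $\mathfrak B_2>0$ if and only if $\int_1^\infty x\log^2x\,\mu(\ud x)<\infty$.
\end{theorem}

The last result describes the process conditioned on survival. For a constant environment it is due to Lambert \cite{La}. Let $T_0$ be the extinction time of $Z$ and $(\mathcal F_t)$ the filtration of the whole model.

\begin{theorem}[$Q$-process]\label{Q}
Suppose that $\Phi'(1)\le0$, and let $z>0$.
\begin{itemize}
\item[(i)] For $t\ge0$ and $\Lambda\in\mathcal F_t$, the limit $\PP^\natural_z(\Lambda)=\lim_{s\to\infty}\PP_z(\Lambda\mid T_0>s)$ exists.
\item[(ii)] The process $D_t=e^{-\Phi(1)t}Z_t$ is a martingale, and $\PP^\natural_z(\Lambda)=z^{-1}\EE_z[D_t;\Lambda]$.
\item[(iii)] Under $\PP^\natural_z$, $Z$ is a CBLE with immigration, with branching mechanism $\psi_0$, immigration mechanism $\psi_0'$ and environment $(\xi,\Pt)$. For $\lambda\ge0$,
\begin{equation}\label{cbi}
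\EE^\natural_z[e^{-\lambda Z_t}]=\Et\left[\exp\left\{-zh_{0,t}(\lambda)-\int_0^t\psi_0'(h_{s,t}(\lambda))\,\ud s\right\}\right].
\end{equation}
\end{itemize}
\end{theorem}

\subsection{Comments about the results}

\emph{Hypotheses.} These statements contain the three theorems of \cite{CP}, with the same constants. We do not assume the two integrability conditions on $h^\Xi$ imposed there, nor the bound $\psi_0(\lambda)\ge C\lambda^{1+\beta}$, nor exponential moments of order greater than $1$.

\medskip\noindent
\emph{Positivity of $\mathfrak B_2$.} The intermediate theorem of \cite{CP} does not state that $\mathfrak B_2>0$. However, Lemma 2.2 of the arXiv version asserts positivity under the $x\log x$ condition, and Theorem \ref{inter} shows that this condition is too weak. For example, take $\xi_t=B_t-t$ with $B$ a Brownian motion, $\varrho>0$ and $\mu(\ud x)=x^{-2}(\log x)^{-3}\mathbf 1_{\{x>e\}}\ud x$. All the hypotheses of \cite{CP} hold (the integrability condition by Lemma \ref{basic}(iii) and \eqref{Vbound}), yet $\mathfrak B_2=0$. The $x\log^2x$ condition is the one assumed in \cite{BPS} for the critical case. Our proof of Theorem \ref{Q} does not need the constants to be positive.

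\medskip\noindent
\emph{Spitzer's condition.} Suppose that $t^{-1}\int_0^t\Pt(\xi_s\ge0)\,\ud s\to\rho\in(0,1)$. Then $\xi$ oscillates under $\Pt$, and the ladder time exponent $\kappa$ of Section \ref{levy} is regularly varying at $0$ with index $\rho$ \cite[Theorem VI.14]{Be}. Our proof uses $\Phi''(1)<\infty$ only for the asymptotics of $\kappa$ and for the necessity of the $x\log^2x$ condition. So, when that condition holds, the same proof gives
\[
e^{-\Phi(1)t}\,\PP_z(Z_t>0)\sim\frac{z\mathfrak B_2}{\Gamma(1-\rho)}\,\kappa(1/t),\qquad 0<\mathfrak B_2<\infty.
\]
This is the behaviour conjectured in \cite{CP}, with $x\log^2x$ in place of $x\log x$.

\medskip\noindent
\emph{Origin of the ideas.} The Esscher transform and the monotonicity obtained by time reversal are classical in discrete time \cite{GL,GKV}. Both appear in \cite{CP}, which takes the monotonicity from \cite{HLX}. Asymptotic linearity in the initial state was studied in discrete time by Bansaye \cite{Ba}. Conditioning up to an exponential time is the device of Chaumont and Doney \cite{CD}, and the Tauberian step is the usual one for first passage times \cite[Chapter VI]{Be}. The necessity of the $x\log^2x$ condition is proved in the manner of Jeulin's lemma \cite{Je}. We have not seen Lemma \ref{restart}, or the use of Harris' inequality in Lemma \ref{reduce}, in earlier work on this problem.

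\section{Proofs}

\subsection{Preliminaries on L\'evy processes}\label{levy}

This subsection is needed only for the intermediate regime. We work under $\Pt$, and $\eq$ denotes an independent exponential time of rate $q$. Let $\kappa(q,\beta)$ be the Laplace exponent of the ascending ladder process $(L^{-1},H)$, and put $\kappa(q)=\kappa(q,0)$. Hats refer to $-\xi$.

We use the Wiener--Hopf factorisation \cite[Chapter VI]{Be} in the following form. The variables $\oxi_{\eq}$ and $\oxi_{\eq}-\xi_{\eq}$ are independent, the second has the law of $-\uxi_{\eq}$, and for some constant $k>0$,
\begin{equation}\label{WH}
\Et\big[e^{-\beta\oxi_{\eq}}\big]=\frac{\kappa(q)}{\kappa(q,\beta)},\qquad \kappa(q)\widehat\kappa(q)=kq.
\end{equation}
Since $\xi$ oscillates, $\widehat\kappa(0+)=0$, so $q=o(\kappa(q))$ as $q\downarrow0$. Inverting the first identity gives
\begin{equation}\label{Uq}
\frac{\Pt(\oxi_{\eq}\le y)}{\kappa(q)}=\int_0^\infty\Et\big[e^{-qL_u^{-1}};H_u\le y\big]\ud u=:U_q(y)\ \uparrow\ U(y)\quad\text{as }q\downarrow0.
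\end{equation}
The functions $U$ and $\widehat U$ are subadditive. Hence $U(y)\le C(1+y)$, and $\widehat U$ gives bounded mass to unit intervals.

When $\Phi''(1)<\infty$, we have the classical estimate
\begin{equation}\label{kappa}
\kappa(q)\sim\Et[H_1]\sqrt{2q/\Phi''(1)}\quad\text{as }q\downarrow0,\qquad \Et[H_1]<\infty.
\end{equation}
Indeed, differentiating \eqref{WH} at $\beta=0$ gives $\kappa(q)\Et[\oxi_{\eq}]=\partial_\beta\kappa(q,0+)\uparrow\Et[H_1]$. By Donsker's theorem and Doob's $L^2$ inequality, $t^{-1/2}\Et[\oxi_t]$ is bounded and tends to $\sqrt{2\Phi''(1)/\pi}$. Hence $\sqrt q\,\Et[\oxi_{\eq}]\to\sqrt{\Phi''(1)/2}$, which identifies the limit of $\kappa(q)/\sqrt q$ in $(0,\infty]$. The same argument applies to $\widehat\kappa$, so this limit is finite by \eqref{WH}.

Finally, we recall Karamata's theorem, combined with the monotone density theorem \cite[Theorems 1.7.1 and 1.7.2]{BGT}. Let $f\ge0$ be non-increasing on $[1,\infty)$, let $\kappa$ be regularly varying at $0$ with index $\rho\in(0,1)$, and let $c\in[0,\infty)$. Then
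\begin{equation}\label{tauber}
\lim_{q\downarrow0}\frac{q}{\kappa(q)}\int_1^\infty e^{-qt}f(t)\,\ud t=c
\quad\Longrightarrow\quad
\lim_{t\to\infty}\frac{f(t)}{\kappa(1/t)}=\frac{c}{\Gamma(1-\rho)}.
\end{equation}

\subsection{Reduction to a decreasing process}

The function
\[
\phi(u)=\frac{\psi_0(u)}{u}=\varrho^2u+\int_0^\infty(1-e^{-uy})\,\mu\big((y,\infty)\big)\,\ud y
\]
is increasing and concave, with $\phi(0)=0$. Let $V_t(\lambda)$ be the solution of
\begin{equation}\label{ode}
V_t(\lambda)=\lambda-\int_0^tV_s(\lambda)\,\phi\big(e^{\xi_s}V_s(\lambda)\big)\,\ud s.
\end{equation}
It decreases in $t$ and increases in $\lambda$. By comparison of solutions, it decreases when the path $\xi$ is raised. Set
\[
V_t=\lim_{\lambda\to\infty}V_t(\lambda),\qquad V_\infty=\lim_{t\to\infty}V_t,\qquad Y_t=e^{\xi_t}V_t,\qquad m(t)=\Et[V_t].
\]
We write $V^{[r]}$ for the process $V$ built from the path $\xi_{r+\cdot}-\xi_r$.

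\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] On $(0,\infty)$, $V$ is finite and $V_t'=-V_t\phi(Y_t)$ a.e. Moreover, $m(1)<\infty$.
\item[(ii)] For $r\ge0$ and $s>0$, we have $V_{r+s}\le e^{-\xi_r}V^{[r]}_s$.
\item[(iii)] If $V$ is built from the path $\xi_s=\Xi_0-\Xi_{-s}$, then for $1\le t\le\infty$,
\[
V_t=\int_0^\infty\exp\left\{-\int_{-t}^0\psi_0'\big(h^\Xi_{s,0}(\lambda)\big)\ud s\right\}\ud\lambda.
\]
\item[(iv)] $V_\infty>0$ if and only if $I:=\int_0^\infty\phi(e^{\xi_s})\,\ud s<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) On $[0,t]$, the function $w_s=e^{\uxi_t}V_s(\lambda)$ satisfies $w'\le-\psi_0(w)$. Hence $\int_{w_t}^\infty\ud u/\psi_0(u)\ge t$. By Grey's condition there is a constant $c(t)<\infty$, independent of $\lambda$ and $\xi$, such that $w_t\le c(t)$. Thus
\begin{equation}\label{Vbound}
V_t\le c(t)\,e^{-\uxi_t}.
\end{equation}
We may therefore let $\lambda\to\infty$ in the equation on any compact subinterval of $(0,\infty)$. By \eqref{negmom}, the exponential martingale of $-\xi/2$ is square integrable under $\Pt$. Doob's inequality then gives $\Et[e^{-\uxi_1}]<\infty$, so $m(1)<\infty$.

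(ii) The function $s\mapsto e^{\xi_r}V_{r+s}(\lambda)$ solves \eqref{ode} for the path $\xi_{r+\cdot}-\xi_r$, with a finite initial value. It is therefore at most $V^{[r]}_s$.

(iii) Comparing \eqref{backward} with \eqref{ode} shows that $h^\Xi_{-s,0}(\lambda)=e^{\xi_s}V_s(\lambda)$. Differentiating \eqref{ode} in $\lambda$ gives
\begin{equation}\label{deriv}
\partial_\lambda V_t(\lambda)=\exp\left\{-\int_0^t\psi_0'\big(e^{\xi_s}V_s(\lambda)\big)\ud s\right\}.
\end{equation}
For finite $t$, integrate this over $\lambda$. The case $t=\infty$ follows by dominated convergence, since \eqref{deriv} decreases in $t$ and $V_1<\infty$.

(iv) Since $V_s(1)\le1$, we have $V_\infty\ge V_t(1)|_{t=\infty}\ge e^{-I}$. Conversely, if $V_\infty>0$, then (i) and the concavity of $\phi$ give
\[
\infty>\log\frac{V_1}{V_\infty}=\int_1^\infty\phi(e^{\xi_s}V_s)\,\ud s\ge(1\wedge V_\infty)\int_1^\infty\phi(e^{\xi_s})\,\ud s.\qedhere
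\]
\end{proof}

By (iii), the constants in the theorems are
\begin{equation}\label{constants}
\mathfrak B_1=\Et[V_\infty]\quad\text{and}\quad\mathfrak B_2=\lim_{a\to\infty}\mathfrak b(a),\qquad\text{where }\ \mathfrak b(a)=U(a)\,\EE_a^\downarrow[V_\infty].
\end{equation}
The moment conditions on $\mu$ can be read from $\phi$. Indeed, $\phi(u)-\varrho^2u$ lies between two constant multiples of $\int x(1\wedge ux)\mu(\ud x)$. So Tonelli's theorem gives, for $j=1,2$,
\begin{equation}\label{test}
\int_0^\infty y^{j-1}\phi(e^{-y})\,\ud y<\infty\quad\Longleftrightarrow\quad\int_1^\infty x\log^jx\,\mu(\ud x)<\infty.
\end{equation}

The next lemma reduces both regimes to the study of $m$.

\begin{lemma}\label{reduce}
Suppose that $\Phi'(1)\le0$, and let $z>0$. For $t\ge1$ we have $\PP_z(Z_t>0)\le ze^{\Phi(1)t}m(t)$, and the ratio of the two sides tends to $1$ as $t\to\infty$.
\end{lemma}

\begin{proof}
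By \eqref{backward}, $e^{-\xi_t}h_{0,t}(\lambda)$ is the value at time $t$ of the solution of \eqref{ode} for the reversed path $(\xi_t-\xi_{(t-s)-})_{s\le t}$. This path has the same law as $(\xi_s)_{s\le t}$. Hence $(\xi_t,h_{0,t}(\infty))$ and $(\xi_t,Y_t)$ have the same law under $\Pt$. Put $g(u)=(1-e^{-zu})/(zu)$, which decreases from $g(0+)=1$. By \eqref{quenched},
\[
\PP_z(Z_t>0)=e^{\Phi(1)t}\,\Et\big[e^{-\xi_t}(1-e^{-zY_t})\big]=ze^{\Phi(1)t}\,\Et[V_t\,g(Y_t)].
\]
This proves the upper bound. Since $\liminf\xi_t=-\infty$ under $\Pt$, we have $h_{0,t}(\infty)\to0$ a.s., so $\Et[g(Y_t)]\to1$. It remains to show that
\begin{equation}\label{harris}
\Et[V_t\,g(Y_t)]\ge m(t)\,\Et[g(Y_t)].
\end{equation}

We use Harris' inequality \cite{Ha}: two bounded functions of finitely many independent real variables, both non-increasing in each variable, have non-negative covariance. Fix $\lambda<\infty$, and let $V^n(\lambda)$ solve \eqref{ode} on $[0,t]$ for the step path $\xi^n_s=\xi_{t\lfloor ns/t\rfloor/n}$. Increase one of the $n$ independent increments of this path.
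\begin{itemize}
\item The path $\xi^n$ goes up, so $V^n_t(\lambda)$ goes down.
\item The function $s\mapsto e^{\xi_t}V^n_s(\lambda)$ solves \eqref{ode} for the path $\xi^n-\xi_t$, with initial value $\lambda e^{\xi_t}$. This path goes down and the initial value goes up, so $g(e^{\xi_t}V^n_t(\lambda))$ goes down.
\end{itemize}
Thus $V^n_t(\lambda)$ and $g(e^{\xi_t}V^n_t(\lambda))$ have non-negative covariance. Now $\xi^n\to\xi$ boundedly and a.e.\ on $[0,t]$, and $(x,v)\mapsto e^{-x}\psi_0(e^xv)$ is locally Lipschitz. So $V^n_t(\lambda)\to V_t(\lambda)$ by Gronwall's lemma. Letting $n\to\infty$ and then $\lambda\to\infty$, dominated convergence gives \eqref{harris}.
\end{proof}

\subsection{Strongly subcritical regime}

\begin{proof}[Proof of Theorem \ref{strong}]
Since $V$ decreases and $m(1)<\infty$, we have $m(t)\to\Et[V_\infty]=\mathfrak B_1<\infty$. Lemma \ref{reduce} gives the limit. Under $\Pt$, $\xi_s/s\to\Phi'(1)\in(-\infty,0)$ a.s. Hence $I$ is a.s.\ finite if $\int_0^\infty\phi(e^{-y})\,\ud y<\infty$, and a.s.\ infinite otherwise. The criterion for $\mathfrak B_1>0$ follows from Lemma \ref{basic}(iv) and \eqref{test}.
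\end{proof}

In the stable case $\psi_0(\lambda)=C\lambda^{1+\beta}$, solving \eqref{ode} gives $V_\infty=(\beta C\int_0^\infty e^{\beta\xi_s}\ud s)^{-1/\beta}$. So \eqref{constants} returns the constant of \cite[Theorem 5.1]{LX}.

\subsection{Intermediate subcritical regime}

Here $\Phi'(1)=0$. Fix $a,K>0$, let $A=\{V_1\le K\}$, and define
\[
M(q)=\Et[V_{\eq};\ \eq>1]=q\int_1^\infty e^{-qt}m(t)\,\ud t,\qquad
N(q)=\Et\big[V_{\eq};\ \eq>1,\ \oxi_{\eq}\le a,\ A\big].
\]
Note that $N(q)\le M(q)\le m(1)<\infty$. The first lemma computes the contribution of the environments that stay below $a$.

\begin{lemma}\label{low}
As $q\downarrow0$, we have $N(q)/\kappa(q)\to U(a)\,\EE^\downarrow_a[V_\infty;A]$.
\end{lemma}

\begin{proof}
Let $F\ge0$ be $\mathcal F^{(e)}_s$-measurable. By the Markov property, the lack of memory of $\eq$, \eqref{Uq} and \eqref{cond},
\[
\frac{\Et[F;\ \eq>s,\ \oxi_{\eq}\le a]}{\kappa(q)}=e^{-qs}\,\Et\big[F\,U_q(a-\xi_s);\ \oxi_s\le a\big]\ \uparrow\ U(a)\,\EE^\downarrow_a[F]
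\]
as $q\downarrow0$. By Lemma \ref{basic}(i),
\[
V_{\eq}\mathbf 1_{\{\eq>1\}}=V_1\mathbf 1_{\{\eq>1\}}-\int_1^\infty V_s\phi(Y_s)\mathbf 1_{\{\eq>s\}}\,\ud s.
\]
Apply the previous limit with $F=V_1\mathbf 1_A$ and with $F=V_s\phi(Y_s)\mathbf 1_A$. By monotone convergence,
\[
\frac{N(q)}{\kappa(q)}\longrightarrow U(a)\,\EE_a^\downarrow[V_1;A]-U(a)\,\EE^\downarrow_a[V_1-V_\infty;A].
\]
Both terms are at most $KU(a)$, and the claim follows.
\end{proof}

The second lemma bounds the contribution of all other environments by a small multiple of $M$ itself.

\begin{lemma}\label{restart}
Let $\varepsilon=e^{-a}+\Et[e^{-\xi_1};V_1>K]$. Then for all $q>0$,
\[
M(q)\le N(q)+q\,m(1)+\varepsilon M(q).
\]
\end{lemma}

\begin{proof}
Let $\tau_a=\inf\{t:\xi_t>a\}$. Define a finite stopping time by $T=\tau_a$ on $A$ and $T=\tau_a\wedge1$ on $A^c$. Then $\Et[e^{-\xi_T}]\le\varepsilon$. We split $M(q)$ according to the position of $\eq$.

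On $\{1<\eq<T\}$, the event $A$ occurs and $\oxi_{\eq}\le a$. This part contributes at most $N(q)$.

Given $\xi$, the event $\{T\le\eq\le T+1\}$ has probability at most $q$. Since $V_{\eq}\le V_1$ when $\eq>1$, this part contributes at most $q\,m(1)$.

For the last part, Lemma \ref{basic}(ii) and the strong Markov property at $T$ give
\[
\Et[V_{\eq};\ \eq>T+1]\le\Et\left[e^{-\xi_T}\int_1^\infty qe^{-qs}\,V^{[T]}_s\,\ud s\right]=\Et[e^{-\xi_T}]\,M(q)\le\varepsilon M(q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{inter}]
Let $\ell_-$ and $\ell_+$ be the lower and upper limits of $M(q)/\kappa(q)$ as $q\downarrow0$. By \eqref{negmom}, $\varepsilon\downarrow e^{-a}$ as $K\to\infty$, so $\varepsilon<1$ for large $K$. Since $q=o(\kappa(q))$, the two lemmas give for such $K$
\[
U(a)\,\EE^\downarrow_a[V_\infty;A]\le\ell_-\le\ell_+\le\frac{U(a)\,\EE^\downarrow_a[V_\infty;A]}{1-\varepsilon}<\infty.
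\]
Letting $K\to\infty$, we obtain
\begin{equation}\label{sandwich}
(1-e^{-a})\,\ell_+\le\mathfrak b(a)\le\ell_-\qquad\text{for every }a>0.
\end{equation}
Now let $a\to\infty$. It follows that $\mathfrak B_2=\lim\mathfrak b(a)$ exists, is finite, and equals $\ell_-=\ell_+$. As $m$ is non-increasing, \eqref{kappa} and \eqref{tauber} with $\rho=1/2$ yield
\[
\lim_{t\to\infty}t^{1/2}m(t)=\Et[H_1]\sqrt{\frac{2}{\pi\Phi''(1)}}\;\mathfrak B_2.
\]
Lemma \ref{reduce} gives the stated limit. The criterion for $\mathfrak B_2>0$ is proved next.
\end{proof}

\subsubsection{Positivity of the constant}

This part is not needed for the limit above. By \eqref{sandwich} and Lemma \ref{basic}(iv), $\mathfrak B_2>0$ if and only if $\PP^\downarrow_1(I<\infty)>0$. By \eqref{test}, we must show that this happens exactly when $J:=\int_0^\infty y\,\phi(e^{-y})\,\ud y$ is finite. Below, $C$ denotes a constant that may change from line to line.

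Suppose that $J<\infty$. Letting $q\downarrow0$ in the Wiener--Hopf factorisation gives
\[
\int_0^\infty\Pt(\oxi_s\in\ud x,\ \oxi_s-\xi_s\in\ud y)\,\ud s=k\,U(\ud x)\,\widehat U(\ud y).
\]
Together with \eqref{cond}, this yields
\[
\EE^\downarrow_1[I]\le k\int_{[0,\infty)}U(1+y)\,\phi(e^{1-y})\,\widehat U(\ud y)\le C\sum_{n\ge0}(1+n)\,\phi(e^{1-n})<\infty.
\]

Conversely, suppose that $\PP^\downarrow_1(I\le c)=2p>0$ for some $c<\infty$. Put $R_t=1-\xi_t$, which is non-negative under $\PP_1^\downarrow$, and let $t\ge1$. By \eqref{Uq} and \eqref{kappa},
\[
\Et[t\wedge\tau_1]\le2t\,\Pt(\mathbf e_{1/t}<\tau_1)\le2t\,\kappa(1/t)\,U(1)\le C\sqrt t.
\]
By \eqref{cond}, the linear bound on $U$ and optional stopping,
\[
\EE^\downarrow_1[R_t]\le C\,\Et\big[1+R_{t\wedge\tau_1}^2\big]=C\big(2+\Phi''(1)\,\Et[t\wedge\tau_1]\big)\le C\sqrt t.
\]
Markov's inequality gives $b>0$ such that $\PP_1^\downarrow(\xi_t<-b\sqrt t)\le p$ for all $t\ge1$. Therefore
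\[
c\ge\int_1^\infty\EE^\downarrow_1\big[\phi(e^{\xi_t});\ I\le c\big]\,\ud t\ge p\int_1^\infty\phi(e^{-b\sqrt t})\,\ud t=\frac{2p}{b^2}\int_b^\infty y\,\phi(e^{-y})\,\ud y,
\]
so $J<\infty$.\qed

\subsection{The $Q$-process}

\begin{proof}[Proof of Theorem \ref{Q}]
By \eqref{quenched}, $\EE_y[Z_s]=ye^{\Phi(1)s}$, so $D$ is a martingale by the Markov property. For $s\ge1$, put $p_s(y)=\PP_y(Z_s>0)/(e^{\Phi(1)s}m(s))$. Lemma \ref{reduce} says that $p_s(y)\le y$ and that $p_s(y)\to y$ as $s\to\infty$. For $\Lambda\in\mathcal F_t$, the Markov property and dominated convergence give
\[
\PP_z(\Lambda\mid T_0>t+s)=\frac{\EE_z[p_s(Z_t);\Lambda]}{\EE_z[p_s(Z_t)]}\longrightarrow\frac{\EE_z[Z_t;\Lambda]}{ze^{\Phi(1)t}}.
\]
This proves (i) and (ii).

Part (iii) is the computation made in \cite{CP} and in \cite[Section 3]{HLX}. Applied to the reversed path, \eqref{deriv} reads
\[
\partial_\lambda h_{0,t}(\lambda)=e^{\xi_t}\exp\left\{-\int_0^t\psi_0'(h_{s,t}(\lambda))\,\ud s\right\}.
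\]
Differentiating \eqref{quenched} in $\lambda$ and using (ii), we obtain
\[
\EE^\natural_z[e^{-\lambda Z_t}]=e^{-\Phi(1)t}\,\EE\big[e^{-zh_{0,t}(\lambda)}\,\partial_\lambda h_{0,t}(\lambda)\big],
\]
which is \eqref{cbi}. As a Doob transform, $Z$ is a Markov process under $\PP_z^\natural$. By \cite[Theorem 5.3]{HLX}, the right-hand side of \eqref{cbi} is the Laplace transform of the transition kernel of the CBLE with immigration described in (iii). The two processes therefore have the same law.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Af} V.~I. Afanasyev. Limit theorems for a conditional random walk and some applications. Diss. Cand. Sci., MSU, Moscow, 1980.

\bibitem{ABKV} V.~I. Afanasyev, C.~B\"oinghoff, G.~Kersting, and V.~A. Vatutin. Conditional limit theorems for intermediately subcritical branching processes in random environment. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 50(2):602--627, 2014.

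\bibitem{Ba} V.~Bansaye. Surviving particles for subcritical branching processes in random environment. \emph{Stochastic Process. Appl.}, 119(8):2436--2464, 2009.

\bibitem{BPS13} V.~Bansaye, J.~C. Pardo, and C.~Smadi. On the extinction of continuous state branching processes with catastrophes. \emph{Electron. J. Probab.}, 18:no.~106, 2013.

\bibitem{BPS} V.~Bansaye, J.~C. Pardo, and C.~Smadi. Extinction rate of continuous state branching processes in critical L\'evy environments. \emph{ESAIM Probab. Stat.}, 25:346--375, 2021.

\bibitem{Be} J.~Bertoin. \emph{L\'evy processes}. Cambridge University Press, 1996.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels. \emph{Regular variation}. Cambridge University Press, 1987.

\bibitem{BH} C.~B\"oinghoff and M.~Hutzenthaler. Branching diffusions in random environment. \emph{Markov Process. Related Fields}, 18(2):269--310, 2012.

\bibitem{CP} N.~Cardona-Tob\'on and J.~C. Pardo. Speed of extinction for continuous state branching processes in subcritical L\'evy environments: the strongly and intermediate regimes. arXiv:2112.13674.

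\bibitem{CPw} N.~Cardona-Tob\'on and J.~C. Pardo. Speed of extinction for continuous state branching processes in a weakly subcritical L\'evy environment. arXiv:2302.08592.

\bibitem{CD} L.~Chaumont and R.~A. Doney. On L\'evy processes conditioned to stay positive. \emph{Electron. J. Probab.}, 10:948--961, 2005.

\bibitem{De} F.~M. Dekking. On the survival probability of a branching process in a finite state i.i.d.\ environment. \emph{Stochastic Process. Appl.}, 27(1):151--157, 1987.

\bibitem{GKV} J.~Geiger, G.~Kersting, and V.~A. Vatutin. Limit theorems for subcritical branching processes in random environment. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 39(4):593--620, 2003.

\bibitem{GL} Y.~Guivarc'h and Q.~Liu. Propri\'et\'es asymptotiques des processus de branchement en environnement al\'eatoire. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 332(4):339--344, 2001.

\bibitem{Ha} T.~E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.}, 56:13--20, 1960.

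\bibitem{HLX} H.~He, Z.~Li, and W.~Xu. Continuous-state branching processes in L\'evy random environments. \emph{J. Theoret. Probab.}, 31(4):1952--1974, 2018.

\bibitem{Je} T.~Jeulin. Sur la convergence absolue de certaines int\'egrales. In \emph{S\'eminaire de Probabilit\'es XVI}, Lecture Notes in Math. 920, pages 248--256. Springer, 1982.

\bibitem{La} A.~Lambert. Quasi-stationary distributions and the continuous-state branching process conditioned to be never extinct. \emph{Electron. J. Probab.}, 12:420--446, 2007.

\bibitem{LZZ} P.-S. Li, X.~Zheng, and X.~Zhou. Yaglom limits of continuous-state branching processes in Brownian random environment. arXiv:2605.27949.

\bibitem{LX} Z.~Li and W.~Xu. Asymptotic results for exponential functionals of L\'evy processes. \emph{Stochastic Process. Appl.}, 128(1):108--131, 2018.

\bibitem{PP} S.~Palau and J.~C. Pardo. Branching processes in a L\'evy random environment. \emph{Acta Appl. Math.}, 153:55--79, 2018.

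\bibitem{PPS} S.~Palau, J.~C. Pardo, and C.~Smadi. Asymptotic behaviour of exponential functionals of L\'evy processes with applications to random processes in random environment. \emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 13(2):1235--1258, 2016.

\end{thebibliography}
\end{document}
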